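\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Vect}{\mathfrak{X}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\title{A Short Proof of the Single Bracket Theorem\\ on Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zeng's theorem that each smooth vector field $X$ on a closed manifold has the form $[Y,Z]$. Transport along a gradient flow moves the error in the bracket equation into a flow box where $X=\partial_t$. For a suitable metric, the $\partial_t$-component of this error is cancelled by one division. The remaining components are removed by a diffeomorphism of the box that preserves $t$.
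\end{abstract}

\section{Introduction and main result}\label{sec:introduction}

Write $\Vect(M)$ for the real Lie algebra of smooth vector fields on a manifold $M$, with bracket $[Y,Z]=YZ-ZY$. When $M$ is closed, that is, compact and without boundary, brackets span $\Vect(M)$; see \cite[Corollary~1]{Janssens}. Zeng \cite[Theorem~1.1]{Zeng} recently showed that no sums are needed. Our purpose is to give a simpler proof of this result.

\begin{theorem}[Zeng]\label{thm:main}
If $M$ is a closed smooth manifold and $X\in\Vect(M)$, then
$$
 X=[Y,Z]\qquad\text{for some }Y,Z\in\Vect(M).
$$
\end{theorem}

The manifold may be disconnected or nonorientable. In the terminology of \cite{DKR}, the algebra $\Vect(M)$ has \emph{bracket width} one whenever it is nonzero.

Zeng attributes the problem, and its solution on the circle, to an online question of Greilhuber and the comments on it \cite{Greilhuber}. For algebraic vector fields on smooth affine varieties the width can exceed one, by Dubouloz, Kunyavskii, and Regeta \cite{DKR}, although Andrist and Regeta \cite{AndristRegeta} show that it is finite. For the parallel problem of writing a diffeomorphism as a product of several commutators, see \cite{HRT,HT}.

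The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{Zeng}. It solves the equation outside a ball lying in a flow box of $X$, and then continues the solution inward through two caps. On each cap, a transversality argument produces a pair whose bracket has positive normal component, and this bracket is straightened by its flow. Positivity does not determine the time an orbit takes to cross the cap, so straightening leaves a scalar defect. A further construction, using repeated loops of diffeomorphisms, removes that defect.

We make the normal component \emph{exactly} one, so that the defect never arises. The relevant identity, for coordinates $(t,u)$, is
\begin{equation}\label{eq:normal}
 dt([Y,W])=Y(Wt)-W(Yt)=-W(a)
 \qquad\text{if }dt(W)=0\text{ and }a=dt(Y).
\end{equation}
No derivative of $W$ appears on the right. Hence $dt([Y,W])$ can be prescribed by a division wherever $\partial a/\partial u^1\ne0$. We take $Y$ to be the gradient of a Morse function and choose the metric so that this derivative is nonzero at the critical points. These are just the points toward which the flow of $Y$ carries the error. The loop constructions, the positivity lemma, and the gluing of caps in \cite[Section~3, Lemma~4.1, and Section~6]{Zeng} are then unnecessary.

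Several ideas are taken from \cite{Zeng}: gathering the critical points in a flow box, transporting the error while keeping the model pair $(\partial_t,t\partial_t)$ near part of a level set, adjusting the normal component through \eqref{eq:normal}, and straightening a bracket by its flow. What we add is the choice of metric and the exact cancellation it permits. We also keep the model pair near a whole disk rather than an equator, so that one straightening suffices. Our proof of the transport step adapts the classical partition-of-unity argument for scalar transport equations; compare \cite[Section~6.4]{DH}.

Sections~\ref{sec:transport}--\ref{sec:gradient} prove three independent lemmas, and Section~\ref{sec:completion} combines them. Section~\ref{sec:cotangent} recalls the Poisson form of the theorem. No result of \cite{Zeng} is assumed. Besides partitions of unity and the elementary theory of flows \cite[Chapter~9]{Lee}, we use two standard facts.
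\begin{itemize}
\item[(F1)] On a closed manifold, every smooth function is a $C^1$-limit of smooth Morse functions \cite[Corollary~6.8]{Milnor}.
\item[(F2)] On a connected manifold of dimension at least two, any $k$ distinct points can be sent to any $k$ distinct points by a compactly supported diffeomorphism \cite{MichorVizman}.
\end{itemize}
Everything below is smooth, and ``near $A$'' means on some open neighborhood of $A$.

Treating the components of $M$ one at a time, we may assume that $M$ is connected and that $X$ is not identically zero; in particular $n=\dim M\ge1$. For $n=1$ we use the formula recalled in \cite[Section~1]{Zeng}. Write $X=h(t)\partial_t$ on $\mathbb R/\mathbb Z$, choose $r>0$ with $r^{-2}\int_0^1h\in2\pi\mathbb Z$, and let $\theta(t)=r^{-2}\int_0^th$. Then $\cos\theta$ and $\sin\theta$ have period one, and
$$
 [r\cos\theta\,\partial_t,\ r\sin\theta\,\partial_t]=r^2\theta'\partial_t=X.
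$$

From now on $n\ge2$. By the flow-box theorem there is an open coordinate ball $B\subset M$, centered at the origin of coordinates $(t,u)=(t,u^1,\dots,u^{n-1})$, on which $X=\partial_t$. Fix $L>0$ and an open ball $D\subset\mathbb R^{n-1}$ about the origin with $[0,L]\times\overline D\subset B$, and put
$$
 Q=(0,L)\times D,\qquad A=\{0\}\times\overline D,\qquad \partial_1=\partial/\partial u^1.
$$
Thus $Q$ is an open cylinder, and its base $A$ is a compact disk disjoint from it.

\section{Transport of an error into an open set}\label{sec:transport}

Let $Y\in\Vect(M)$ have flow $\varphi_s$. For $E\in\Vect(M)$ we have $\frac{d}{ds}(\varphi_s)_*E=-[Y,(\varphi_s)_*E]$. Integration gives, for $\tau$ of either sign,
\begin{equation}\label{eq:transport}
 E=\Bigl[Y,\int_0^\tau(\varphi_s)_*E\,ds\Bigr]+(\varphi_\tau)_*E.
\end{equation}

\begin{lemma}[Transport]\label{lem:transport}
Let $U\subset M$ be open, and assume that every point of $M\setminus A$ is joined to a point of $U$ by an orbit segment of $Y$, forward or backward, that misses $A$. Then every $E\in\Vect(M)$ vanishing near $A$ can be written as
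$$
 E=[Y,C]+R,\qquad C=0\text{ near }A,\qquad \supp R\subset U.
$$
\end{lemma}

\begin{proof}
By the hypothesis and continuity of the flow, the compact set $\supp E$ is covered by finitely many open sets $O_j$, with times $\tau_j\in\mathbb R$, such that
$$
 \varphi_{\tau_j}(O_j)\subset U,\qquad
 \varphi_s(O_j)\cap A=\emptyset\quad\text{for all $s$ from $0$ to $\tau_j$}.
$$
Use a partition of unity to write $E=\sum_jE_j$ with $\supp E_j\subset O_j$. By \eqref{eq:transport}, the fields
$$
 C=\sum_j\int_0^{\tau_j}(\varphi_s)_*E_j\,ds,\qquad
 R=\sum_j(\varphi_{\tau_j})_*E_j
$$
satisfy $E=[Y,C]+R$, and $\supp R\subset U$. The support of $C$ lies in the compact set swept out by the sets $\supp E_j$ during these time intervals, and that set misses $A$.
\end{proof}

\section{Straightening in a flow box}\label{sec:straightening}

An error tangent to the slices $\{t\}\times D$ can be removed by changing the coordinate $u$ on each slice.

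\begin{lemma}[Straightening]\label{lem:straightening}
Let $Y,Z\in\Vect(M)$ satisfy $(Y,Z)=(\partial_t,t\partial_t)$ near $A$. If $V=[Y,Z]-X$ has compact support in $Q$ and $dt(V)=0$, then $X$ is the bracket of two fields in $\Vect(M)$.
\end{lemma}

\begin{proof}
Choose a compact set $K\subset D$ and $0<\varepsilon<L/2$ such that
$$
 \supp V\subset P:=[\varepsilon,L-\varepsilon]\times K,\qquad
 (Y,Z)=(\partial_t,t\partial_t)\quad\text{on }(0,\varepsilon)\times D.
$$
As $dt(V)=0$, we may regard $V$ as a time-dependent field $V_t$ on $D$, supported in $K$. It generates diffeomorphisms $\psi_t$ of $D$, for $0\le t\le L$, which we normalize at the top of the cylinder:
$$
 \frac{d}{dt}\psi_t=V_t\circ\psi_t,\qquad \psi_L=\mathrm{id}.
$$
The diffeomorphism $\Phi(t,u)=(t,\psi_t(u))$ of $Q$ satisfies $\Phi_*\partial_t=\partial_t+V=[Y,Z]$. Therefore
$$
 [\Phi^*Y,\Phi^*Z]=\partial_t=X\qquad\text{on }Q.
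$$

Where $t>L-\varepsilon$ or $u\notin K$, the map $\Phi$ is the identity. On the slab $t<\varepsilon$ it is $(t,u)\mapsto(t,\psi_0(u))$, which preserves the slab and the two fields $\partial_t$ and $t\partial_t$. Thus $(\Phi^*Y,\Phi^*Z)=(Y,Z)$ on $Q\setminus P$. The pair $(\Phi^*Y,\Phi^*Z)$ on $Q$ and the pair $(Y,Z)$ on $M\setminus P$ therefore define a smooth pair on $M$, whose bracket is $X$ on both open sets.
\end{proof}

\section{Preparing a gradient field}\label{sec:gradient}

\begin{lemma}[Choice of the first field]\label{lem:gradient}
There is a field $Y\in\Vect(M)$, equal to $\partial_t$ near $A$, that satisfies the hypothesis of Lemma~\ref{lem:transport} with
$$
 U=\{x\in Q:\partial_1a(x)\ne0\},\qquad a=dt(Y).
$$
\end{lemma}

\begin{proof}
We first choose a Morse function. Let $f_0\in C^\infty(M)$ equal $t$ on an open neighborhood of $A$, and let $\chi$ be a cutoff supported in that neighborhood and equal to one near $A$. By (F1), there is a Morse function $f_1$ so $C^1$-close to $f_0$ that
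$$
 f=f_0+(1-\chi)(f_1-f_0)
$$
has no critical point in $\supp\chi$. Elsewhere $f=f_1$, so $f$ is a Morse function equal to $t$ near $A$. It has finitely many critical points. Since $n\ge2$, the set $B\setminus A$ is connected, and hence so is $M\setminus A$. By (F2), after composing $f$ with a diffeomorphism compactly supported in $M\setminus A$, we may assume that all its critical points lie in $Q$.

Next we choose the metric. At a critical point $p$, the covector $\xi_p=d(\partial_1f)_p$ is a row of the Hessian, so it is nonzero. Some inner product on $T_p^*M$ therefore has $\langle\xi_p,dt\rangle\ne0$: any one will do if $\xi_p$ and $dt$ are proportional, and otherwise we declare $dt$ and $\xi_p-dt$ orthogonal. A partition of unity gives a Riemannian metric that induces these inner products at the critical points and is Euclidean near $A$.

Let $Y=\grad f$. Then $Y=\partial_t$ near $A$, and $a=\langle df,dt\rangle$. At a critical point $p$ the derivatives of the metric contribute nothing to $\partial_1a$, because $df_p=0$. Hence
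$$
 \partial_1a(p)=\langle\xi_p,dt\rangle\ne0,
$$
and $U$ contains every critical point.

It follows that $Yf=|\grad f|^2$ has a positive lower bound on the compact set $M\setminus U$. As $f$ is bounded, both half-orbits of every point meet $U$. Finally, $f$ vanishes on $A$ and increases strictly along nonconstant orbits. So for $x\notin A$, the forward half-orbit of $x$ misses $A$ if $f(x)\ge0$, and the backward half-orbit misses $A$ if $f(x)\le0$.
\end{proof}

\section{Completion of the proof by one division}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n\ge2$]
Take $Y$, $a$, and $U$ from Lemma~\ref{lem:gradient}, and any $Z_0\in\Vect(M)$ equal to $t\partial_t$ near $A$. Since $[\partial_t,t\partial_t]=\partial_t$, the field $X-[Y,Z_0]$ vanishes near $A$. Lemma~\ref{lem:transport} gives
$$
 X=[Y,Z_0+C]+R,\qquad C=0\text{ near }A,\qquad \supp R\subset U.
$$
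The field
$$
 W=-\frac{dt(R)}{\partial_1a}\,\partial_1
$$
has compact support in $U$, so it extends by zero to $M$. By \eqref{eq:normal}, $dt([Y,W])=-W(a)=dt(R)$.

Put $Z=Z_0+C+W$. Then $(Y,Z)=(\partial_t,t\partial_t)$ near $A$, and
$$
 [Y,Z]-X=[Y,W]-R
$$
has compact support in $Q$ and is annihilated by $dt$. By Lemma~\ref{lem:straightening}, $X$ is a single bracket.
\end{proof}

\section{The consequence for cotangent bundles}\label{sec:cotangent}

We close by recalling how \cite[Corollary~7.1]{Zeng} follows. Give $T^*M$ its canonical Poisson bracket, with $\{q^i,p_j\}=\delta^i_j$.

\begin{corollary}[Zeng]
For a closed manifold $M$, the Poisson bracket maps pairs of smooth fiberwise linear functions on $T^*M$ onto the space of all such functions.
\end{corollary}

\begin{proof}
These functions are exactly the $\ell_X=\sum_jp_jX^j(q)$ with $X\in\Vect(M)$, and differentiation gives $\{\ell_Z,\ell_Y\}=\ell_{[Y,Z]}$. Now apply Theorem~\ref{thm:main}.
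\end{proof}

\begin{thebibliography}{99}

\bibitem{AndristRegeta}
R.~B. Andrist and A.~Regeta,
\emph{The bracket width for Lie algebras of vector fields is finite},
arXiv:2608.24849 (2026).

\bibitem{DKR}
A.~Dubouloz, B.~Kunyavskii, and A.~Regeta,
\emph{Bracket width of simple Lie algebras},
Doc. Math. \textbf{26} (2021), 1601--1627.

\bibitem{DH}
J.~J. Duistermaat and L.~H\"ormander,
\emph{Fourier integral operators. II},
Acta Math. \textbf{128} (1972), 183--269.

\bibitem{Greilhuber}
Greilhuber, question on Mathematics Stack Exchange (2021), as cited in \cite{Zeng}.

\bibitem{HRT}
S.~Haller, T.~Rybicki, and J.~Teichmann,
\emph{Smooth perfectness for the group of diffeomorphisms},
J. Geom. Mech. \textbf{5} (2013), 281--294.

\bibitem{HT}
S.~Haller and J.~Teichmann,
\emph{Smooth perfectness through decomposition of diffeomorphisms into fiber preserving ones},
Ann. Global Anal. Geom. \textbf{23} (2003), 53--63.

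\bibitem{Janssens}
B.~Janssens,
\emph{Infinitesimally natural principal bundles},
J. Geom. Mech. \textbf{8} (2016), 199--220.

\bibitem{Lee}
J.~M. Lee,
\emph{Introduction to Smooth Manifolds}, 2nd ed.,
Graduate Texts in Mathematics 218, Springer, 2013.

\bibitem{MichorVizman}
P.~W. Michor and C.~Vizman,
\emph{$n$-transitivity of certain diffeomorphism groups},
Acta Math. Univ. Comenianae \textbf{63} (1994), 221--225.

\bibitem{Milnor}
J.~Milnor,
\emph{Morse Theory},
Annals of Mathematics Studies 51, Princeton University Press, 1963.

\bibitem{Zeng}
Z.~Zeng,
\emph{Single Lie brackets on closed manifolds},
arXiv:2609.05958 (2026).

\end{thebibliography}
\end{document}
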